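\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Qb{\mathbb{Q}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Sc{\mathcal{S}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\eps{\varepsilon}

\title{On the Undecidability of Holonomy or Algebraicity for Generating Functions of Lattice Walks in the Quarter-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For walks with unit jumps in the quarter-plane, explicit criteria based on the group of the walk tell whether generating functions are algebraic or holonomic. Their extension to larger jumps has been sought for a long time. We prove that no algorithm decides whether the stationary distribution of a piecewise homogeneous random walk in the quarter-plane has a rational, algebraic, holonomic or differentially algebraic generating function. This holds even for the walks obtained by modifying one fixed product-form walk at a single site of an axis, with jumps bounded by an absolute constant. We also prove that algebraicity and holonomy of counting generating functions are undecidable for unweighted small-step walks in the quarter-plane with periodic step sets, and for unweighted homogeneous walks in the orthant of dimension~5.
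\end{abstract}

\noindent\emph{Keywords:} algebraic, holonomic, generating function, piecewise homogeneous lattice walk, quarter-plane, undecidability, Collatz map.

\section{Introduction}

Walks confined to a cone give rise to generating functions of two kinds: those of stationary distributions, in probability and queueing theory, and those which count paths, in combinatorics. In both subjects one would like to read the nature of the function from the jumps. Recall that a series is \emph{holonomic} in the variable $x$ if it satisfies a non-trivial linear differential equation in $x$ whose coefficients are polynomials in all the variables. It is \emph{differentially algebraic} in $x$ if it satisfies a non-trivial polynomial differential equation of this sort, and \emph{differentially transcendental} in $x$ otherwise. In each variable,
\begin{equation}\label{hier}
\text{rational}\ \Rightarrow\ \text{algebraic}\ \Rightarrow\ \text{holonomic}\ \Rightarrow\ \text{differentially algebraic}.
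\end{equation}

Let us describe the probabilistic model. For $a=(a_1,a_2)$, put $X^a=x^{a_1}y^{a_2}$ and $|a|=\max(|a_1|,|a_2|)$. A matrix $A$ indexed by $\Zb_+^2$ has \emph{range} $J$ if $A(a,b)=0$ whenever $|b-a|>J$. It is \emph{piecewise homogeneous} if it has finite range and if, for some $L$, the \emph{row polynomial}
\[
A_a(x,y)=\sum_b A(a,b)X^{b-a}
\]
depends only on $(\min(a_1,L),\min(a_2,L))$. Sums and products of such matrices are again piecewise homogeneous, with a larger $L$. By a \emph{random walk} we mean a piecewise homogeneous stochastic matrix $P$ with rational entries. It has one jump law in the interior, one on each of finitely many lines parallel to the axes, and finitely many others near the origin. In particular it is described by finitely many rational numbers.

The walk is called \emph{ergodic} if it is irreducible, aperiodic and positive recurrent. Its stationary distribution then has a generating function $\pi(x,y)=\sum\pi_{ij}x^iy^j$, and
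\begin{equation}\label{FE}
K(x,y)\sum_{i,j\ge L}\pi_{ij}x^iy^j=\sum_{j<L}q_j(x,y)\pi_j(x)+\sum_{i<L}\widetilde q_i(x,y)\widetilde\pi_i(y)+q(x,y).
\end{equation}
Here $K=1-P_{(L,L)}$ is the \emph{kernel}, $q$ is a polynomial, and
\[
q_j=y^j(P_{(L,j)}-1),\quad \widetilde q_i=x^i(P_{(i,L)}-1),\quad
\pi_j(x)=\sum_{i\ge L}\pi_{ij}x^i,\quad \widetilde\pi_i(y)=\sum_{j\ge L}\pi_{ij}y^j.
\]
An equation of the same type holds for the \emph{counting generating function} (CGF)
\begin{equation}\label{CGF}
F(x_1,\dots,x_d,z)=\sum_{a,n} f(a,n)\,x_1^{a_1}\cdots x_d^{a_d}z^n
\end{equation}
when $d=2$. In (\ref{CGF}), $f(a,n)$ is the number of paths of length $n$ in $\Zb_+^d$, with prescribed steps and starting point, which end at $a$. We call $F(1,\dots,1,z)$ the \emph{length series}.

When the interior jumps have size 1, the kernel curve carries two involutions, which generate the group of the walk. The two following results show what this group achieves.

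\begin{theo}[\cite{FIM,FR10}]
Consider an ergodic random walk with unit interior jumps, $L=1$, and a kernel curve of genus one. If its group is finite and the norm condition $N(f)=1$ of \cite{FR10} holds, then $\pi(x,y)$ is holonomic. It is algebraic exactly when two explicit sums over the group vanish.
\end{theo}

Fayolle and Raschel \cite{FR10} deduced from this the nature of the bivariate CGF, for fixed $z$, of the 23 finite-group models of \cite{BMM,BK}.

\begin{theo}[\cite{DEPR}]
For weighted small-step walks in the quarter-plane with a kernel curve of genus one, the CGF is holonomic if and only if the group is finite. It is algebraic if and only if, in addition, the orbit sum of $xy$ vanishes.
\end{theo}

This completes a long line of work, which includes \cite{BMM,BK,KR}. Differential algebraicity is understood as well \cite{BBR,DHRS}. Much effort has since gone into wider classes: arbitrary bounded jumps \cite{FR15,BBMM,BH}, higher dimensions \cite{BBKM,BBMM}, boundary weights \cite{Bo} and periodic step sets \cite{BuK}.

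We show that for bounded jumps there is no criterion which an algorithm could check. Fix an effective enumeration $(\Tc_n)$ of the Turing machines, run on the empty tape.

\begin{theo}\label{main}
There exist an ergodic random walk $P$ in the quarter-plane, with stationary distribution $2^{-i-j-2}$, and a computable sequence of ergodic random walks $P^{(n)}$, with the following properties. The jumps of $P^{(n)}$ are bounded independently of $n$, and $P^{(n)}$ differs from $P$ only by the jump law at one site of the horizontal axis. Moreover:
\begin{itemize}
\item if $\Tc_n$ halts, the stationary generating function of $P^{(n)}$ is rational;
\item if $\Tc_n$ does not halt, it is differentially transcendental in $x$.
\end{itemize}
Hence each of the four properties in (\ref{hier}) is undecidable for ergodic random walks in the quarter-plane.
\end{theo}

The jump laws of all these walks can be taken uniformly as close as we wish to those of a nearest-neighbour walk, namely a pair of independent $M/M/1$ queues.

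Our second theorem concerns unweighted walks, with the length variable $z$ included.

\begin{theo}\label{count}
Consider any one of the following classes of models.
\begin{itemize}
\item[\rm(A)] Walks in $\Zb_+^2$ from the origin, whose allowed steps form a subset of $\{-1,0,1\}^2$ depending periodically on position and time.
\item[\rm(B)] Walks in $\Zb_+^5$ from a given point, with one finite step set $\Sc\subset\Zb^5$.
\item[\rm(C)] Walks in $\Zb_+^d$ from $(1,0,\dots,0)$, with one step set $\Sc\subset\{-1,0,1\}^d$, the dimension $d$ being part of the data.
\end{itemize}
From $n$ one can compute a model in the class such that its CGF and its length series are both algebraic if $\Tc_n$ halts, and both differentially transcendental in $z$ otherwise. Hence algebraicity, holonomy and differential algebraicity are undecidable for either series.

In classes {\rm(B)} and {\rm(C)}, neither the models with a holonomic length series nor the remaining ones form a recursively enumerable set.
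\end{theo}

The finiteness of a group of birational maps, or of an orbit in the sense of \cite{BBMM}, can be certified by listing its elements. By the last assertion, no condition of this kind characterizes the holonomy of the length series in class (B) or (C).

The closest earlier results known to us are those of Gamarnik \cite{Ga02,Ga07}. He proved that positive recurrence and the computation of stationary probabilities are undecidable for random walks in $\Zb_+^d$. He stores the state of a counter machine in additional coordinates, so that $d$ is large. In the quarter-plane no such coordinates are available, and ergodicity is governed by explicit drift conditions outside critical cases \cite{FMM}. We use a different mechanism. The kernel of a random walk can have binomial factors $1+\eps X^v$, and each of them carries a signed measure along a straight line, without dispersion. The boundary jumps redirect these measures from one line to another. The computation then appears as a small signed correction to a product-form distribution. Let us also mention that the $3x+1$ problem was turned into functional equations in \cite{BeMe}, and that machines were used to disprove holonomy for permutation patterns in \cite{GP}.

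Two limits of the results should be stated. The kernels in Theorem~\ref{main} are reducible, and the walks built in (B) and (C) stay at bounded distance from a two-dimensional face. We therefore make no claim about irreducible kernels, or about the CGF of a single step set with the origin as starting point.

Section~\ref{tools} collects classical facts on machines and on power series. Theorem~\ref{main} is proved in Section~\ref{stat}, and Theorem~\ref{count} in Section~\ref{cgf}.

\section{Some classical results and their adaptation}\label{tools}

\subsection{Register machines and Conway maps}\label{machines}

A \emph{register machine} has finitely many registers with values in $\Zb_+$, and finitely many instructions of three types:
\begin{itemize}
\item add 1 to a register and go to a given instruction;
\item if a register is zero, go to one instruction, and otherwise subtract 1 from it and go to another;
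\item stop.
\end{itemize}
We use two theorems of Minsky \cite[Chapters 11 and 14]{Mi}. First, these machines compute all recursive functions. Second, any of them can be effectively simulated by a machine with two registers, called counters. Between two simulated instructions the first counter holds $2^{r_1}3^{r_2}5^{r_3}\cdots$, where $r_1,r_2,\dots$ are the contents of the registers.

We fix a register machine $\Mc$, with one \emph{marked} instruction, which works as follows on the input $(n,0,\dots,0)$. For $s=0,1,2,\dots$, it passes through the marked instruction with registers $(n,2^s,0,\dots,0)$, and then simulates $2^s$ steps of $\Tc_n$. It stops if $\Tc_n$ has halted, and otherwise goes on to the next value of $s$.

A \emph{Conway map} is given by an integer $p\ge2$, a set $H\subset\{0,\dots,p-1\}$, and integers $\alpha_r,\beta_r\ge0$ for $0\le r<p$. It is the partial map on $\Zb_+$ defined by
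\[
g(pq+r)=\alpha_rq+\beta_r,\qquad q\ge0,\quad 0\le r<p,\quad r\notin H.
\]
The \emph{orbit} of $N$ is the set of those iterates $N,g(N),g^2(N),\dots$ which are defined. It is finite exactly when the iteration stops or becomes periodic. The next lemma uses the encoding of \cite{Co}.

\begin{lem}\label{conway}
There are a Conway map $g$, a prime $\varpi$ dividing $p$, and a computable function $n\mapsto N(n)$ with the following properties.
\begin{itemize}
\item On each residue class where $g$ is defined, $g(N)=cN$ for some $c>0$ depending only on the class.
\item If $\Tc_n$ halts, the iteration of $g$ from $N(n)$ stops.
\item Otherwise, the multiples of $\varpi$ in the orbit of $N(n)$ are exactly the numbers $\varpi\,2^n3^{2^s}$, $s\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Attach the primes $2,3,5,\dots$ to the registers of $\Mc$, and further distinct primes to its instructions. Let $\varpi$ be the prime of the marked instruction, and let $p$ be the product of all these primes. Encode a configuration as the prime of its instruction times $2^{r_1}3^{r_2}\cdots$, and let $N(n)$ encode the initial configuration.

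The residue $r$ of a code modulo $p$ determines the instruction, and tells which registers are zero. One step of $\Mc$ therefore multiplies the code by a rational number $c_r>0$, whose denominator divides both $p$ and $r$. Take $\alpha_r=c_rp$ and $\beta_r=c_rr$. Put in $H$ the residues which correspond to a stop or to no configuration, with $\alpha_r=\beta_r=0$ for them.
\end{proof}

\subsection{Gaps and differential equations}

\begin{lem}\label{spec}
If $F\in\C[[x,y]]$ is holonomic (resp.\ differentially algebraic) in $x$, then so is the coefficient of each $y^j$ in $F$. If $F\in\C[x_1,\dots,x_d][[z]]$ is algebraic (resp.\ differentially algebraic in $z$), then it remains so when some of the $x_i$ are given complex values.
\end{lem}

\begin{proof}
For the first claim, divide the equation by the largest power of $y$ dividing all its coefficients, and set $y=0$. This gives a non-trivial equation for $F(x,0)$. Both classes of series are vector spaces over $\C(x,y)$, so we can repeat the argument with $(F-F(x,0))/y$. For the second claim, treat one variable at a time, dividing by a power of $x_i-c$ before setting $x_i=c$.
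\end{proof}

The following gap theorem is classical \cite{Os}. We include its short proof.

\begin{lem}\label{gap}
Let $f=\sum_{k\ge0}c_kx^{n_k}$, with all $c_k\ne0$ and $1\le n_0<n_1<\cdots$. If $n_{k+1}/n_k$ is unbounded, then $f$ is differentially transcendental.
\end{lem}

\begin{proof}
Suppose that $\Phi[f]=\Phi(x,f,\dots,f^{(h)})=0$, where $\Phi\ne0$ has minimal total degree in its last $h+1$ arguments. By minimality, the linear operator
\[
\Lambda=\sum_j\frac{\partial\Phi}{\partial f^{(j)}}[f]\,\frac{d^j}{dx^j}
\]
is not zero. So there are an integer $w$ and a polynomial $I\neq0$ such that $\Lambda x^n=I(n)x^{n+w}+O(x^{n+w+1})$ for all $n$.

Write $f=f_k+t_k$, where $f_k$ is the truncation of degree $n_k$. The polynomial $\Phi[f_k]$ has degree $O(n_k)$ and valuation at least $n_{k+1}-h$. It therefore vanishes for infinitely many $k$. For these $k$, Taylor's formula gives $\Lambda t_k=O(x^{2(n_{k+1}-h)})$. But for large $k$ the valuation of $\Lambda t_k$ is exactly $n_{k+1}+w$, a contradiction.
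\end{proof}

\begin{lem}\label{holo}
Let $f=\sum f_nx^n\in\Qb[[x]]$ be holonomic and not a polynomial. Then the gaps between its non-zero coefficients are bounded, and the denominator of $f_n$ is $\exp(O(n\log n))$.
\end{lem}

\begin{proof}
By linear algebra, the differential equation can be chosen over $\Qb$. It gives, for large $n$, a recurrence
\[
c_0(n)f_n=c_1(n)f_{n-1}+\dots+c_h(n)f_{n-h},\qquad c_i\in\Zb[n],\quad c_0(n)\ne0.
\]
Far enough out, $h$ consecutive zeros would force $f$ to be a polynomial. Moreover, the denominator of $f_n$ divides a constant times $\prod_{n_0\le j\le n}c_0(j)$.
\end{proof}

\section{Nature of the stationary generating functions}\label{stat}

Measures on $\Zb_+^2$ are treated as row vectors and identified with their generating functions. Let $\partial$ be the union of the two axes, let $\chi$ be its indicator function, and put
\[
\rho(a)=2^{-a_1-a_2},\qquad \sum_a\rho(a)X^a=\frac4{(2-x)(2-y)}.
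\]
Our first lemma turns a linear problem with signs into a stationarity equation.

\begin{lem}\label{hide}
For each $L\ge1$ there are a piecewise homogeneous rational matrix $G$ and a number $\eps_0>0$ with the following property. Let $A$ be a piecewise homogeneous rational matrix of range $L$ such that
\begin{itemize}
\item[\rm(a)] all entries of $A-I$ have modulus at most $\eps_0$;
\item[\rm(b)] if $a\ne b$ and $A(a,b)<0$, then $a\in\partial$ and $b\notin\partial$.
\end{itemize}
Then $I+AG/4$ is an irreducible aperiodic random walk of range $4L$. Suppose moreover that $\nu\neq 0$ is a summable signed measure such that $\nu A$ is a multiple of $\rho$. Then this walk is ergodic, and its stationary distribution is proportional to $\nu$.
\end{lem}

\begin{proof}
Let $\eta>0$ be rational. For $a\ne c$, set $\kappa(a,c)=1$ if $c-a$ is one of the four vectors $\pm(1,0),\pm(0,1)$. For the other pairs, set $\kappa(a,c)=\eta$ if
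\[
|a-c|\le L\,(1+\chi(a)+\chi(c)),
\]
and $\kappa(a,c)=0$ if not. Put
\[
G(a,c)=\kappa(a,c)\min(1,\rho(c)/\rho(a)),\qquad a\ne c,
\]
and define the diagonal so that every row of $G$ sums to zero. Then $G$ is piecewise homogeneous, of range $3L$. Since $\rho(a)G(a,c)$ is symmetric in $a$ and $c$, we have $\rho G=0$. The four nearest-neighbour entries of a row sum to at most 3, so we can fix $\eta$ such that $G(a,a)\ge-7/2$ for all $a$.

The rows of $AG$ sum to zero. The entries of $AG-G$ are $O(\eps_0)$, with a constant depending only on $L$. Since $G$ has finitely many distinct entries, we can choose $\eps_0$ so that $(AG)(a,a)>-4$, and so that $(AG)(a,c)>0$ whenever $G(a,c)>0$.

It remains to consider $a\ne c$ with $G(a,c)=0$, which means that
\[
|a-c|>L\,(1+\chi(a)+\chi(c)).
\]
We claim that every term of $\sum_bA(a,b)G(b,c)$ is non-negative. The term $b=a$ vanishes. So does the term $b=c$, because $|a-c|>L$. For any other $b$ we have $G(b,c)\ge0$. If in addition $A(a,b)<0$, then $\chi(a)=1$, $\chi(b)=0$ and $|a-b|\le L$. It follows that $|b-c|>L(1+\chi(c))$, and so $G(b,c)=0$. This proves the claim.

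Thus $P=I+AG/4$ is stochastic. Its diagonal and nearest-neighbour entries are positive, so it is irreducible and aperiodic.

Finally, $\nu AG=0$, that is, $\nu P=\nu$. Write $\nu^{\rm abs}$ for the absolute value of $\nu$. Then $\nu^{\rm abs}\le\nu^{\rm abs}P$, and the two sides have the same finite mass. So $\nu^{\rm abs}$ is invariant and $P$ is positive recurrent. The finite non-negative invariant measures $\nu^{\rm abs}$ and $\nu^{\rm abs}+\nu$ are multiples of the stationary distribution, and hence so is $\nu$.
\end{proof}

If we take $\eta$ small, and then $\eps_0$ small, the jump laws of $I+AG/4$ are uniformly close to those of the following walk. It moves East or North with probability $1/8$ each, moves West or South with probability $1/4$ each when this is possible, and otherwise stays where it is. This is the pair of $M/M/1$ queues mentioned after Theorem~\ref{main}.

We now come to the central statement, which holds for every Conway map.

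\begin{prop}\label{central}
Let $g$ be a Conway map. There are ergodic random walks $P$ and $P_N$, $N\ge0$, with a common bound on their jumps, such that:
\begin{itemize}
\item[\rm(1)] the stationary distribution of $P$ is $\rho/4$;
\item[\rm(2)] $P_N$ is computable from $N$, and differs from $P$ only in the row of one site of the horizontal axis;
\item[\rm(3)] the stationary generating function $\pi_N(x,y)$ of $P_N$ is rational if the orbit of $N$ is finite, and is not holonomic in $x$ if this orbit is infinite.
\end{itemize}
\end{prop}

\begin{proof}
We draw the orbit of $N$ as a broken line, then place this line inside a stationary distribution, and lastly examine the resulting series.

\paragraph{(i)} \emph{The orbit as a broken line.}

Put $M=p+1$. A \emph{configuration} is a triple $(i;u,v)$, with a \emph{state} $i\in\{0,\dots,p\}$ and $u,v\in\Zb_+$. The letter $r$ will always denote an integer with $0\le r<p$. Configurations evolve by the rules
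\begin{equation}\label{rules}
\begin{array}{lll}
(p;u,v)&\to\ (p;u-p,v+1)&\text{if }u\ge p,\\[2pt]
(p;r,v)&\to\ (r;\beta_r,v)&\text{if }r\notin H,\\[2pt]
(r;u,v)&\to\ (r;u+\alpha_r,v-1)\quad&\text{if }v\ge1,\\[2pt]
(r;u,0)&\to\ (p;u,0),&
\end{array}
\end{equation}
and the evolution stops at $(p;r,v)$ if $r\in H$. For $N=pq+r$ with $r\notin H$, these rules lead in $2q+2$ moves from $(p;N,0)$ to $(p;g(N),0)$, by way of $(p;r,q)$, $(r;\beta_r,q)$ and $(r;g(N),0)$.

We represent $(i;u,v)$ by the site
\[
(R+i+Mu,\ R+i+Mv),
\]
where $R\ge1$ will be chosen below. The state can be read from either coordinate of the site, modulo $M$.

The first and third rules keep the state $i$ and translate the site by $Md_i$, where $d_p=(-p,1)$ and $d_r=(\alpha_r,-1)$. The second and fourth rules translate it by
\[
w_r=(r-p+M(\beta_r-r),\ r-p)\qquad\text{and}\qquad w'_r=(p-r,\ p-r)
\]
respectively. Let $\eps$ be the inverse of an integer $\ge2$, to be fixed later, and set
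\[
B=\prod_{i=0}^p\big(1+\eps X^{Md_i}\big),\qquad B_i=\frac{B}{1+\eps X^{Md_i}}.
\]
Define a matrix $C$ by its row polynomials, using the first line which applies:
\[
C_a=\begin{cases}
1&\text{if }\min(a_1,a_2)<R,\\
B_p&\text{if }a_1=R+p+Mr,\ r\in H,\\
B_p+\eps X^{w_r}B_r&\text{if }a_1=R+p+Mr,\ r\notin H,\\
B_r+\eps X^{w'_r}B_p&\text{if }a_2=R+r,\\
B&\text{otherwise.}
\end{cases}
\]
The exponents in these Laurent polynomials depend neither on $R$ nor on $\eps$. Choose $R$ so that they all lie in $[-R,R]^2$. Then $C$ is a well-defined matrix on $\Zb_+^2$, of range $R$, and $C_a$ depends only on the numbers $\min(a_k,R+M^2)$, $k=1,2$. The entries of $C$ are polynomials in $\eps$ with non-negative coefficients, and $C=I$ at $\eps=0$.

Suppose that $a$ represents a configuration with state $i$. If this configuration has a successor, with state $j$ and site $a'$, then
\begin{equation}\label{key}
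X^aC_a=X^aB_i+\eps X^{a'}B_j.
\end{equation}
If it has no successor, then $C_a=B_i$. Indeed, the configurations on the line $a_1=R+p+Mr$ are exactly the $(p;r,v)$, and those on the line $a_2=R+r$ are exactly the $(r;u,0)$. For these, the assertion is the definition of $C$. Every other configuration follows the first or the third rule, and then $C_a=B=B_i+\eps X^{Md_i}B_i$. In this way the single interior row $B$ serves all the states at once.

Let $a^0,a^1,\dots$ be the finite or infinite sequence of sites visited from $(p;N,0)$, and put
\begin{equation}\label{mu}
\mu_N(x,y)=\sum_k(-\eps)^kX^{a^k}.
\end{equation}
This signed measure is summable and vanishes on $\partial$. By (\ref{key}), the sum $\sum_k(-\eps)^kX^{a^k}C_{a^k}$ telescopes, and
\begin{equation}\label{tele}
\mu_NC=X^{a^0}B_p,\qquad a^0=(R+p+MN,\ R+p).
\end{equation}

\paragraph{(ii)} \emph{The random walks.}

Since $\mu_N$ vanishes on $\partial$, we may change the rows of $C$ indexed by $\partial$ without affecting (\ref{tele}). We use this freedom to make $\rho$ an eigenvector. Put
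\[
L=2R+M^2,\qquad\gamma=B(2,2),\qquad e=\gamma\rho-\rho C.
\]
We have
\[
\frac{e(b)}{\rho(b)}=\gamma-\sum_{|s|\le R}2^{s_1+s_2}\,C(b-s,b),
\]
where the terms with $b-s\notin\Zb_+^2$ are omitted. This ratio depends only on $(\min(b_1,L),\min(b_2,L))$. It is a polynomial in $\eps$ which vanishes at $\eps=0$, and it is identically zero when $b_1,b_2\ge L$.

To each $b$ with $\min(b_1,b_2)<L$ attach the site $b^*\in\partial$ given by
\[
b^*=\begin{cases}
b&\text{if }b\in\partial,\\
(b_1,0)&\text{if }b\notin\partial\text{ and }b_2<L,\\
(0,b_2)&\text{if }b\notin\partial\text{ and }b_2\ge L.
\end{cases}
\]
Let $D$ be the matrix with $D(b^*,b)=e(b)/\rho(b^*)$ and with all other entries zero. It is piecewise homogeneous of range $L$, its entries are uniformly $O(\eps)$, and $\rho D=e$. Therefore
\begin{equation}\label{eigen}
\rho\,(C+D)=\gamma\rho.
\end{equation}

Next let $s_N=(R+p+MN,0)$ be the site of the axis below $a^0$. Let $E_N$ be the matrix whose only non-zero row is that of $s_N$, with row polynomial $-\eps y^{R+p}B_p$. It has range $L$. Its non-zero entries lie in columns indexed by sites with both coordinates at least $p$, hence outside $\partial$. Moreover
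\[
\rho E_N=-\delta_NX^{a^0}B_p,\qquad\text{where }\delta_N=\eps\rho(s_N).
\]
Combining this with (\ref{tele}), (\ref{eigen}) and $\mu_N(D+E_N)=0$, we obtain
\begin{equation}\label{solve}
(\rho+\delta_N\mu_N)(C+D+E_N)=\gamma\rho.
\end{equation}

The matrices $C+D$ and $C+D+E_N$ satisfy condition (b) of Lemma~\ref{hide}. Indeed $C$ is non-negative, and the non-zero off-diagonal entries of $D$ and $E_N$ go from $\partial$ to its complement. Since $L$ does not depend on $\eps$, we can now fix $\eps$, independently of $N$, so that condition (a) holds as well. Set
\[
P=I+\tfrac14(C+D)G,\qquad P_N=P+\tfrac14E_NG.
\]
By Lemma~\ref{hide}, (\ref{eigen}) and (\ref{solve}), these are ergodic random walks of range $4L$. They satisfy (1) and (2), and
\begin{equation}\label{formula}
\pi_N(x,y)=\frac1{4+\delta_N\mu_N(1,1)}\left[\frac4{(2-x)(2-y)}+\delta_N\,\mu_N(x,y)\right].
\end{equation}
Observe that the kernel of all these walks is $-B/4$ times the interior row polynomial of $G$.

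\paragraph{(iii)} \emph{The nature of $\pi_N$.}

If the orbit of $N$ is finite, the broken line visits finitely many sites. Then $\mu_N$ is a polynomial, and $\pi_N$ is rational.

Suppose that the orbit is infinite, so that the numbers $N_l=g^l(N)$ are all distinct. The configurations on the line $a_2=R+p$ are the $(p;u,0)$. The coefficient of $y^{R+p}$ in $\mu_N$ is thus
\[
f(x)=\sum_{l\ge0}(-\eps)^{k_l}x^{R+p+MN_l},\qquad k_{l+1}-k_l=2\lfloor N_l/p\rfloor+2\ge 2N_l/p.
\]
If $\pi_N$ were holonomic in $x$, then $f$ would be holonomic, by (\ref{formula}) and Lemma~\ref{spec}. By Lemma~\ref{holo}, for some $c>0$ and all large $T$, at least $cT$ of the $N_l$ would lie in $[T,2T]$. The last of them to be visited has $k_l\ge(cT-1)\,2T/p$. So a coefficient of $f$ of index $O(T)$ would have a denominator $\eps^{-k_l}\ge\exp(c'T^2)$, with $c'>0$. This contradicts Lemma~\ref{holo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
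Apply Proposition~\ref{central} to the map of Lemma~\ref{conway}, and let $P^{(n)}=P_{N(n)}$. If $\Tc_n$ halts, the orbit of $N=N(n)$ is finite and $\pi_N$ is rational.

If $\Tc_n$ does not halt, some residue class $r$ modulo $p$ contains infinitely many of the numbers $\varpi2^n3^{2^s}$. Since $\varpi$ divides $p$, this class contains no other element of the orbit. The configurations on the line $a_2=R+r$ are the $(r;u,0)$. Hence the exponents occurring in the coefficient of $y^{R+r}$ in $\mu_N$ are the numbers
\[
R+r+Mc\,\varpi2^n3^{2^s},
\]
where $c>0$ is fixed and $s$ runs over an infinite set. By Lemma~\ref{gap}, this coefficient is differentially transcendental. By Lemma~\ref{spec} and (\ref{formula}), $\pi_N$ is differentially transcendental in $x$.

An algorithm deciding any property in (\ref{hier}) would thus solve the halting problem.
\end{proof}

The construction has further consequences. The first concerns the bivariate CGF with $z$ as a parameter, which is the setting of \cite{FR10}.

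\begin{coro}
\begin{itemize}
\item[\rm(1)] Consider paths from the origin in $\Zb_+^2$ whose steps have piecewise homogeneous non-negative integer multiplicities. Given such a model and a rational $z>0$ for which $F(1,1,z)$ converges, each of the properties in (\ref{hier}) is undecidable for $(x,y)\mapsto F(x,y,z)$.
\item[\rm(2)] No algorithm decides whether the stationary probability of the origin, for an ergodic random walk in the quarter-plane, equals a given rational number.
\item[\rm(3)] For the map $g(2q)=q$, $g(2q+1)=3q+2$, all the functions $\pi_N$ are holonomic if and only if the $3x+1$ iteration has no divergent trajectory.
\end{itemize}
\end{coro}

\begin{proof}
(1) Let $\Delta$ be a common denominator of the entries of $P_N$. Give the step from $a$ to $b$ the multiplicity $\Delta P_N(a,b)$ if $b\ne(0,0)$, and 0 otherwise. The coefficient of $X^b$ in $F(x,y,1/\Delta)$ is then the expected number of visits to $b$ before the first return to the origin. Hence $F(x,y,1/\Delta)=\pi_N(x,y)/\pi_N(0,0)$, and Theorem~\ref{main} applies.

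(2) By (\ref{formula}), $\pi_N(0,0)=1/(4+\delta_N\mu_N(1,1))$. By (\ref{mu}), $\mu_N(1,1)$ equals $1/(1+\eps)$ if and only if the evolution (\ref{rules}) never stops. For $N=N(n)$, this means that $\Tc_n$ does not halt.

(3) This is a special case of Proposition~\ref{central}.
\end{proof}

\section{Nature of the counting generating functions}\label{cgf}

We turn to Theorem~\ref{count}. Now the boundary merely forbids some steps, so a path has no move which is available only when a coordinate is zero. Such a move will be simulated by cancellation, and the signs will again be hidden behind a positive background of known nature.

For this background we take the step set
\[
\Sc_0=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,1)\}.
\]
The CGF $F_1(x,y,z)$ of quarter-plane walks from the origin with the six non-zero steps of $\Sc_0$ is algebraic \cite{BMM}. So is the CGF for $\Sc_0$, which equals
\[
F_0(x,y,z)=\frac1{1-z}\,F_1\Big(x,y,\frac z{1-z}\Big).
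\]

By an \emph{automaton} we mean a finite directed graph with an initial state, whose arrows are labelled by vectors of $\Sc_0$. There is at most one arrow with a given source, label and target. A path from the initial state is \emph{admissible} if the partial sums of its labels stay in $\Zb_+^2$, and the sum of all its labels is its \emph{endpoint}. Let $W_i(x,y,z)$ count the admissible paths to the state $i$ by endpoint and length, and put $W(z)=\sum_iW_i(1,1,z)$.

\begin{lem}\label{auto}
Let a register machine with a marked instruction be given, together with an input. Assume that its second register holds $2^s$ at the passage of rank $s=0,1,\dots$ through the marked instruction. One can compute an automaton such that:
\begin{itemize}
\item[\rm(1)] if the machine stops, every $W_i$ is algebraic;
\item[\rm(2)] if there are finitely many passages, $W$ is algebraic;
\item[\rm(3)] if there are infinitely many passages, $W$ is differentially transcendental.
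\end{itemize}
\end{lem}

The cancellation of incorrect runs below is in the spirit of Jan\v car's work on Petri nets \cite{Ja}. The removal of signs is a $0$--$1$ variant of a device of Turakainen \cite{Tu}.

\begin{proof}
Simulate the machine with two counters, starting from $(0,0)$ and first writing the input. At the marked instruction insert a fork. One branch continues the computation. The other empties both counters and ends in a new state $q_*$.

We translate this program into a graph whose arrows have a label in $\Sc_0$ and a sign. Let $e_1,e_2$ be the unit vectors. An increment of counter $j$ becomes an arrow labelled $e_j$, and the fork becomes two arrows labelled $0$. Consider an instruction $q$ of the form ``if counter $j$ is zero go to $q'$, otherwise decrement it and go to $q''$\,''. With two new states $q_1,q_2$, it becomes
\[
q\xrightarrow{-e_j}q'',\qquad
q\xrightarrow{\ 0\ }q_1\xrightarrow{\ 0\ }q',\qquad
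q\xrightarrow{-e_j}q_2\xrightarrow{\ e_j\ }q'.
\]
The arrows $q_2\to q'$ have sign $-1$, and all other arrows have sign $+1$. No arrow leaves $q_*$ or a stop instruction.

If counter $j$ is zero, only the second route is admissible. If it is positive, the second and third routes reach $q'$ at the same time and with the same endpoint, and they cancel. The signed count of admissible paths therefore follows the program exactly. In particular, it has finite support if the machine stops. At $q_*$ it consists of one term $+1$, with endpoint $(0,0)$, for each passage through the marked instruction.

Let $\Qc$ be the state set of this graph and $q_0$ its initial state. Let $w_s(q,q')$ be the sign of the arrow from $q$ to $q'$ labelled $s$, or 0 if there is no such arrow. The states of our automaton are the triples $(q,\sigma,\tau)\in\Qc\times\{\pm1\}^2$ and a new initial state. The latter has two arrows, labelled $0$, to $(q_0,1,1)$ and $(q_0,1,-1)$. For $s\in\Sc_0$, the number of arrows labelled $s$ from $(q,\sigma,\tau)$ to $(q',\sigma',\tau')$ is
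\[
\begin{cases}
\frac12\big(1+\sigma\sigma'w_s(q,q')\big)&\text{if }w_s(q,q')\ne0,\\[2pt]
\frac12(1+\sigma)&\text{if }q=q_*\text{ and }s=0,\\[2pt]
\frac12(1+\tau)&\text{otherwise.}
\end{cases}
\]
This number is always 0 or 1.

For $n\ge1$, let $h_n(q,\sigma,\tau;a)$ be the number of admissible paths of length $n$ to $(q,\sigma,\tau)$ with endpoint $a$. It does not depend on $\tau$, and it is zero for $a\notin\Zb_+^2$. Put
\[
U_n(a)=\sum_{q,\sigma,\tau}h_n(q,\sigma,\tau;a),\qquad
V_n(q;a)=\sum_{\sigma,\tau}\sigma\,h_n(q,\sigma,\tau;a).
\]
Decompose a path according to its last arrow. The terms containing the factor $\tau$ cancel, and for $a\in\Zb_+^2$ we get
\begin{equation}\label{rec}
2h_{n+1}(q',\sigma',\tau';a)=\sum_sU_n(a-s)+V_n(q_*;a)+\sigma'\sum_{q,s}w_s(q,q')V_n(q;a-s).
\end{equation}
With $\lambda=2|\Qc|$, it follows that
\begin{align*}
V_{n+1}(q';a)&=2\sum_{q,s}w_s(q,q')V_n(q;a-s),\\
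U_{n+1}(a)&=\lambda\sum_sU_n(a-s)+\lambda V_n(q_*;a).
\end{align*}
The initial values are $U_1(0)=V_1(q_0;0)=2$, all others being zero. Thus $V_n$ is $2^n$ times the signed count of paths of length $n-1$. Put $V_*(z)=\sum_nV_n(q_*;0)z^n$. Since $V_n(q_*;a)=0$ for $a\ne0$, the second recurrence gives
\begin{equation}\label{U}
\sum_{n\ge1,\,a}U_n(a)X^az^n=\big(2z+\lambda zV_*(z)\big)\,F_0(x,y,\lambda z).
\end{equation}
In particular,
\begin{equation}\label{W}
W(z)=1+\big(2z+\lambda zV_*(z)\big)\,F_0(1,1,\lambda z).
\end{equation}

If there are finitely many passages, $V_*$ is a polynomial. Then (\ref{U}) and (\ref{W}) are algebraic, which proves (2).

If the machine stops, then moreover $V_n=0$ for large $n$. By (\ref{rec}), we have $h_n=U_n/(4|\Qc|)+\sigma V_n/4$ for $n\ge2$. This proves (1).

Suppose lastly that there are infinitely many passages. The one of rank $s$ contributes to $V_*$ a positive term of degree at least $3^{2^s}$, since the first counter has reached at least this value by unit increments. So $V_*$ has infinitely many terms, of which only $O(\log\log T)$ have degree at most $T$. The ratios of consecutive exponents are therefore unbounded. Lemma~\ref{gap} and (\ref{W}) give (3).
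\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Apply Lemma~\ref{auto} to the machine $\Mc$ with input $n$. We realize the resulting automaton in each of the three classes. By Lemma~\ref{spec}, it suffices to show that the CGF is algebraic when all the $W_i$ are, and that the length series is differentially transcendental when $W$ is. We shall use the fact that extracting the powers of $z$ in a given residue class preserves algebraicity and differential algebraicity, since it is a linear combination of substitutions $z\mapsto\zeta z$.

\paragraph{(i)} \emph{Class} (C).

Take two coordinates for the endpoint, and one coordinate for each pair $(i,t)$, where $i$ is a state and $t\in\Zb/3\Zb$. Call $e_{i,t}$ the corresponding unit vector. For every arrow from $i$ to $j$ labelled $s$ and every $t$, put in $\Sc$ the step $(s,\,e_{j,t+1}-e_{i,t})$. Start from $e_{i_0,0}$, where $i_0$ is the initial state, and list that coordinate first.

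The auxiliary coordinates always form a unit vector. So the walks in the orthant correspond bijectively to the admissible paths of the same length. The length series is $W$. The CGF is a sum of monomials times the parts of the $W_i$ whose exponents in $z$ lie in a given class modulo 3. Both required implications follow.

\paragraph{(ii)} \emph{Class} (B).

We replace the unit vectors by three coordinates, following Hopcroft and Pansiot \cite{HP}. Number the states $1,\dots,k$ and put
\[
b_i=(k+1)(k+1-i),\qquad e_{i,0}=(i,b_i,0),\quad e_{i,1}=(0,i,b_i),\quad e_{i,2}=(b_i,0,i).
\]
Define the steps and the starting point by the same formulas as in (i).

The vector $e_{j,1}-e_{i,0}=(-i,\,j-b_i,\,b_j)$ has its first two coordinates negative. It therefore cannot be used at any point $e_{i',1}$ or $e_{i',2}$. At $e_{i',0}$ it requires $i'\ge i$ and $b_{i'}\ge b_i-k$, which together force $i'=i$. The two other values of $t$ are treated by cyclic permutation of the coordinates. Moreover, distinct triples $(i,j,t)$ give distinct vectors. We thus have the same bijection as in (i), and the same conclusions.

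\paragraph{(iii)} \emph{Class} (A).

For some large $k$, number the states, and separately the arrows, by integers in $\{0,\dots,k-1\}$. Give the initial state the number 0. At times divisible by $6k$, the state $i$ with endpoint $(u,v)$ is represented by the site $(ku+i,kv)$.

Each period of $6k$ units of time is cut into six phases of length $k$. Let $i',j'\in\{0,\dots,k-1\}$ be the residues of the two current coordinates, and let $t\in\{0,\dots,k-1\}$ be the time elapsed in the current phase. The allowed steps are as follows, no step being allowed in the cases not listed.
\begin{enumerate}
\item If $j'<t$, wait, that is, take the step $(0,0)$. If $j'=t$, allow $(0,0)$ when the arrow number $t$ leaves the state $i'$, and allow $(0,1)$ when some arrow with a larger number leaves $i'$.
\item Move horizontally within the current $k\times k$ cell until $i'=j'$, then wait.
\item Take the step $(s_1,0)$, where $s$ is the label of the arrow number $j'$.
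\item Take the step $(0,s_2)$, where $s$ is the label of the arrow number $i'$.
\item Move horizontally within the cell until $i'$ is the target of the arrow number $j'$, then wait.
\item Move down until $j'=0$, then wait.
\end{enumerate}
The first phase selects each arrow leaving the current state in exactly one way. The other phases are deterministic. They can be completed inside the quarter-plane if and only if $(u,v)+s\in\Zb_+^2$. Hence the walks of length $6km$ correspond bijectively to the admissible paths of length $m$.

The part of the length series with exponents divisible by $6k$ is therefore $W(z^{6k})$. So the length series is differentially transcendental when $W$ is. On the other hand, the possible incomplete periods at the end of a walk depend only on the state and on whether $u$ and $v$ vanish. The CGF is thus a linear combination, with Laurent polynomial coefficients, of the series $W_i(x^k,y^k,z^{6k})$ and of their specializations at $x=0$, at $y=0$ and at $x=y=0$. By Lemma~\ref{spec}, it is algebraic when the $W_i$ are.

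\medskip
It remains to prove the last assertion of the theorem. Replace $\Mc$ by a machine which enumerates the $n$-th recursively enumerable set. It sets its second register to 1, and each time it finds a new element it passes through the marked instruction and doubles that register. In (i) and (ii) the length series equals $W$. By parts (2) and (3) of Lemma~\ref{auto}, it is holonomic if and only if the $n$-th set is finite. The set of such indices $n$ is $\Sigma_2$-complete \cite[Chapter IV]{So}, so neither it nor its complement is recursively enumerable.
\end{proof}

\end{document}
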